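\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm,mathrsfs,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Spa}{\operatorname{Spa}}
\newcommand{\Spabar}{\overline{\operatorname{Spa}}\,}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A Jouanolou trick in relative dimension zero,\\
and the failure of Artin vanishing in perfectoid geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $Y$ be a proper rigid space over an algebraically closed nonarchimedean field of residue characteristic $p$. We construct a proper quasi-pro-\'etale cover of $Y$ by an affinoid perfectoid space $X$ such that the \'etale cohomology of $Y$, with any $\Z[1/p]$-linear coefficients, is a direct summand of that of $X$. Artin vanishing therefore fails for $d$-dimensional affinoid perfectoid spaces in every degree from $d+1$ to $2d$. We show that it fails even for Zariski-closed subspaces of perfectoid balls. The key point is that analytic functions on $X$ satisfy the Tietze extension theorem.
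\end{abstract}

\tableofcontents

\section{Introduction}

An affine variety of dimension $d$ over an algebraically closed field has no \'etale cohomology above degree $d$, by a theorem of Artin \cite[XIV.3]{SGA4}. Jouanolou \cite{Jou} observed that every projective variety nevertheless has the cohomology of an affine one, namely a suitable bundle of affine spaces over it. By Artin's theorem, any such construction must at least double the dimension.

The same constraint holds in rigid geometry. Fix a complete algebraically closed nonarchimedean field $C$ of residue characteristic $p>0$.

\begin{thm}[Hansen, Bhatt--Mathew]\label{known}
If $X$ is an affinoid rigid space over $C$ and $n$ is prime to $p$, then $H^i_{\et}(X,\Z/n\Z)=0$ for $i>\dim X$.
\end{thm}

Hansen \cite{Han} proved this for affinoids defined over a discretely valued field, and Bhatt and Mathew \cite[\S7]{BM} proved it in general. Gabber and Zavyalov \cite{GZ} then removed the condition on $n$. These papers also treat large classes of Zariski-constructible coefficients.

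Many spaces in $p$-adic geometry are perfectoid rather than of finite type, and one would like to have the theorem for them. Let $X$ be an affinoid perfectoid space over $C$ of dimension $d$, in the sense of topological transcendence degree. Scholze proved that $H^i_{\et}(X,\Z/n\Z)=0$ for $i>2d$ \cite[\S21]{Sch}. If $X$ is a cofiltered limit of $d$-dimensional affinoid rigid spaces, Theorem \ref{known} improves the bound to $d$. It is reasonable to expect the better bound in general.

We show that this expectation is wrong: in perfectoid geometry, a form of Jouanolou's trick is available with no increase in dimension.

\begin{thm}\label{main}
Let $Y$ be a proper rigid space over $C$. There is an affinoid perfectoid space $X$ over $C$ and a surjective, proper, quasi-pro-\'etale map $f:X\to Y$ with the following property. For every sheaf $\mathscr F$ of $\Z[1/p]$-modules on $Y_{\et}$, the map $\mathscr F\to Rf_*f^*\mathscr F$ has a retraction, functorial in $\mathscr F$. In particular,
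\[
H^i_{\et}(Y,\mathscr F)\to H^i_{\et}(X,f^*\mathscr F)
\]
is split injective for all $i$.
\end{thm}

Since $f$ is quasi-pro-\'etale, $X$ has the same Krull dimension and the same transcendence dimension as $Y$. Neither of the familiar kinds of pro-\'etale cover would do here. A tower of finite \'etale covers of $Y$ has too few functions to be affinoid, and a strictly totally disconnected cover kills all higher cohomology. It is also necessary to invert $p$, since affinoid perfectoid spaces have no $\mathbf F_p$-cohomology above degree one.

The function theory of our space is closer to that of a topological space than to that of an analytic one. Write $\M(X)$ for the Berkovich space of $X$, and $X_Z$ for the part of $X$ lying over a subset $Z\subset\M(X)$.

\begin{thm}\label{soft}
In Theorem \ref{main}, one can choose $X$ so that the following holds. For every closed subset $Z\subset\M(X)$, the space $X_Z$ is affinoid perfectoid, and every function on $X_Z$ of norm $<1$ extends to a function on $X$ of norm $<1$.
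\end{thm}

Thus $X$ has analytic partitions of unity, and every closed subset of $\M(X)$ is Zariski-closed. One might hope to exclude such spaces by a finiteness condition. The most natural one does not exclude them.

\begin{thm}\label{embed}
Suppose that $C$ has a countable dense subfield, for instance $C=\mathbf C_p$. Put $d=\dim Y$ and $N=2d^2+4d+1$. Then the space $X$ in Theorems \ref{main} and \ref{soft} can be chosen to be a Zariski-closed subspace of the perfectoid ball $\Spa C\langle T_1^{1/p^\infty},\dots,T_N^{1/p^\infty}\rangle$.
\end{thm}

\begin{cor}\label{failure}
For every $C$ and every $d\geq1$, there is a $d$-dimensional Zariski-closed subspace $X$ of a finite-dimensional perfectoid ball over $C$ such that
\[
H^i_{\et}(X,\Z/n\Z)\neq0
\]
for all $0\leq i\leq2d$ and all $n>1$ prime to $p$. As a diamond, $X$ is not a cofiltered limit of affinoid rigid spaces of dimension $<2d$.
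\end{cor}

Fargues and Scholze asked for a dimension theory of Zariski-closed subspaces of perfectoid balls \cite[Problem I.11.1]{FS}. Dine and Garzella ask whether these spaces give a good notion of finite type \cite[Question 1.1]{DG}. By the corollary, such a theory can include neither Artin vanishing nor Noetherian approximation in the same dimension. The closest earlier result that we know is Gleason's \cite{Gle}, that perfectoid Tate algebras can have non-classical maximal ideals. Theorems \ref{main}--\ref{embed} appear to be new already for $Y=\PP^1$.

Here is the idea of the proof. We want a function which is $1$ on a disc and $0$ outside a slightly larger disc. Over the annulus in between, consider the two Artin--Schreier covers
\[
y^q-sy=1\qquad\text{and}\qquad y^q-sy=0,
\]
where $q$ is a large power of $p$ and $s$ is a monomial. On the inner circle, $|s|$ is very small, so $y$ is close to $1$ on the first cover and close to $0$ on the second. On the outer circle, $|s|$ is large, and the two sets of roots are close to each other. So we can travel outwards along the first cover, fold over, and return along the second. In doing so we pass from $1$ to $0$ with only small discontinuities. Giving the sheets the weights $1/q$ and $-1/q$ produces a trace map. We make all such folds simultaneously, and a successive approximation then turns the approximate functions into exact ones.

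Several ideas in the argument have precedents. The folds were suggested by the failure of the identity theorem for Krasner's analytic elements, as in the theory of T-filters \cite{Esc}. Killing coherent cohomology by covers defined by additive polynomials is familiar from the work of Hochster and Huneke; see \cite{Bha}. The proof of Theorem \ref{embed} follows the pattern of the Baire category proof of the Menger--N\"obeling embedding theorem \cite{Eng}.

Our results concern spaces which are not of finite type, and they have no bearing on Hansen's conjecture \cite[Conjecture 1.2]{Han} for rigid spaces. We have not tried to optimize $N$. We also obtain only a direct summand, where Jouanolou obtains an isomorphism, and we leave the following open.

\begin{question}
Can $f$ be chosen so that $H^*_{\et}(Y,\Z/n\Z)\to H^*_{\et}(X,\Z/n\Z)$ is bijective for all $n$ prime to $p$?
\end{question}

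\subsubsection*{Remarks on terminology and conventions.}

Put $F=C^\flat$ and $\Lambda=\Z[1/p]$. We work with diamonds over $\Spa(F,\OO_F)$, following \cite{Sch}. A rigid space over $C$ is identified with its diamond, which has the same \'etale site \cite[Lemma 15.6]{Sch}. From now on, $\OO$ denotes the structure sheaf in characteristic $p$, and $\|\cdot\|$ denotes the supremum norm. For a perfectoid $F$-algebra $R$, we write $\Spabar R=\Spa(R,R^+)$, where $R^+$ is the integral closure of $\OO_F+R^{\circ\circ}$. This space is proper over $F$. Finally, $\PP$ is the diamond of $\PP^1_F$, and
\[
\D^d=\Spabar F\langle t_1^{1/p^\infty},\dots,t_d^{1/p^\infty}\rangle .
\]

\section{Preliminaries}

\subsection{Compact diamonds and profinite maps}

We call a diamond \emph{compact} if it is spatial and proper over $F$. We use the following facts.

\begin{enumerate}
\item[(a)] The rank one points of a compact diamond $X$ form a compact Hausdorff space $\M(X)$. A surjection $S\to X$ from an affinoid perfectoid space induces a quotient map $\M(S)\to\M(X)$ \cite[\S13]{Sch}. In particular, the absolute value of a function on $X$ is continuous on $\M(X)$.
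\item[(b)] A closed subset $Z\subset\M(X)$ defines a closed subdiamond $X_Z$. A finite closed cover of $\M(X)$ gives a v-cover of $X$ \cite[Lemma 12.11]{Sch}, so maps of v-sheaves can be glued along it.
\item[(c)] A map of compact diamonds is an isomorphism if it is bijective on $\Spa(K,\OO_K)$-points for every complete algebraically closed $K/F$ \cite[Lemma 12.5, Proposition 18.3]{Sch}.
\item[(d)] Finite \'etale covers, their sections, and \'etale cohomology are compatible with cofiltered limits of spatial diamonds \cite[Propositions 11.23 and 14.9]{Sch}.
\end{enumerate}

\begin{defn}
Let $Y$ be a compact diamond. A map of v-sheaves $X\to Y$ is \emph{profinite} if, for every strictly totally disconnected $S\to Y$, there is a profinite set $T$ over $\pi_0S$ and an $S$-isomorphism $X\times_YS\cong S\times_{\pi_0S}T$.
\end{defn}

In this case $X\times_YS$ is strictly totally disconnected, with Berkovich space $T$. By the description of pro-\'etale maps to $S$ in \cite[Lemma 7.19, Corollary 7.22]{Sch}, a map is profinite exactly when it is proper and quasi-pro-\'etale. Its source is then a compact diamond \cite[Corollary 11.28]{Sch}. Profinite maps are stable under composition, base change and arbitrary fiber products over $Y$. They include finite \'etale maps, torsors under profinite groups, and the inclusions $Y_Z\to Y$ for $Z$ closed. They can also be glued.

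\begin{lem}\label{glue}
Let $X_1$ and $X_2$ be profinite over $Y$, let $Z\subset\M(X_1)$ be closed, and let $X_{1,Z}\to X_2$ be a $Y$-map. Then the pushout $X_1\sqcup_{X_{1,Z}}X_2$ of v-sheaves is profinite over $Y$. Over a strictly totally disconnected base, it is given by the topological pushout of the corresponding profinite sets.
\end{lem}

\begin{proof}
Pushouts of sheaves commute with base change. So it suffices to treat a diagram of profinite sets $T_1\supset T_0\to T_2$, with $T_0$ closed in $T_1$. Let $T$ be the topological pushout. A locally constant function on $T_0$ extends to $T_1$, with prescribed values at any finite set of points outside $T_0$. Hence locally constant functions separate the points of $T$, and $T$ is profinite.

The surjection $T_1\sqcup T_2\to T$ is a v-cover. Its equivalence relation is the union of two closed sets, the diagonal and $(T_0\sqcup T_2)\times_{T_2}(T_0\sqcup T_2)$. It follows that $T$ is also the pushout as a sheaf.
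\end{proof}

\subsection{Split covers}

\begin{defn}
A \emph{split cover} of a compact diamond $Y$ is a profinite map $f:X\to Y$ together with a $\Lambda$-linear map $\operatorname{tr}:f_*\Lambda\to\Lambda$ of v-sheaves on $Y$ such that $\operatorname{tr}(1)=1$.
\end{defn}

In other words, the fibers of $f$ carry a continuous family of $\Lambda$-valued measures of total mass one. The measures may be signed. A split cover is surjective, since an empty fiber carries no such measure.

\begin{prop}\label{retract}
Let $f:X\to Y$ be a split cover, and let $\mathscr F$ be a sheaf of $\Lambda$-modules on $Y_{\et}$. Then $\mathscr F\to Rf_*f^*\mathscr F$ has a retraction, functorial in $\mathscr F$.
\end{prop}

\begin{proof}
Let $\bar y:\Spa(K,K^+)\to Y$ be a geometric point, with fiber $\Spa(K,K^+)\times T$. Write $T$ as a limit of finite sets. By (d), the stalk of $Rf_*f^*\mathscr F$ at $\bar y$ is $\mathscr F_{\bar y}\otimes_\Lambda C(T,\Lambda)$, placed in degree zero. Hence $\mathscr F\otimes_\Lambda f_*\Lambda\to Rf_*f^*\mathscr F$ is an isomorphism, and $\mathrm{id}\otimes\operatorname{tr}$ is the retraction.
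\end{proof}

\begin{prop}\label{stable}
Let $Y$ be a compact diamond.

\emph{i.} Split covers are stable under base change, composition and arbitrary fiber products.

\emph{ii.} A torsor under a pro-$p$ group is a split cover.

\emph{iii.} Let $W\subset V\subset\M(Y)$, with $W$ open and $V$ closed. For every split cover $X\to Y_V$, there is a split cover $X'\to Y$ which is isomorphic to $X$ over $W$.
\end{prop}

\begin{proof}
In i., the first two claims are clear. On a finite fiber product, take the tensor product of the traces. These are compatible as factors are added, because $\operatorname{tr}(1)=1$. They therefore define a trace on an infinite fiber product, for which $f_*\Lambda$ is the colimit over the finite subproducts. For ii., use Haar measure, which takes values in $\Lambda$.

For iii., let $Z$ be the complement of $W$. Using Lemma \ref{glue}, attach $X$ to $Y_Z$ along the projection $X\times_YY_{V\cap Z}\to Y_Z$. The result $X'$ agrees with $X$ over $W$ and with $Y$ over $Z$. Over $Z$, take the identity as trace. Over $V$, pull back to $X$ and apply the given trace. The two maps agree over $V\cap Z$, since $\operatorname{tr}(1)=1$, so they glue by (b).
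\end{proof}

\subsection{Approximate functions}

\begin{defn}
A compact diamond $X$ \emph{has charts} of dimension $d$ if every point of $\M(X)$ has a closed neighborhood $V$ which admits a profinite map $t:X_V\to\D^d$.
\end{defn}

This property passes to anything profinite over $X$. We regard $\OO$ as a sheaf on $\M(X)$ by setting $\OO(U)=\OO(X_U)$. For $x\in\M(X)$, put $L_x=\OO(X_{\{x\}})$, and write $g(x)\in L_x$ for the value of a function $g$.

\begin{lem}\label{local}
Let $t:X_V\to\D^d$ be a chart around $x$.

\emph{i.} The fibers of $V\to\M(\D^d)$ are profinite sets.

\emph{ii.} The ring $L_x$ is a perfectoid field, and $X_{\{x\}}=\Spabar L_x$.

\emph{iii.} Let $a_1,\dots,a_n\in L_x$ and $\delta>0$. There are functions $g_1,\dots,g_n$ on a neighborhood of $x$ such that $|g_k(x)-a_k|<\delta$ for all $k$, and such that $F[g_1,\dots,g_n]$ has Krull dimension $\leq d$.
\end{lem}

\begin{proof}
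Put $z=t(x)$. Let $H$ be the completed residue field of $\D^d$ at $z$, with completed algebraic closure $K$ and absolute Galois group $G$. The pullback of $X_V$ to $\Spa(K,\OO_K)$ is given by a profinite set $T$ with a continuous $G$-action. The fiber over $z$ is $T/G$, which proves i.

The point $x$ corresponds to an orbit $G/G_x$. The field $L=K^{G_x}$ is the completion of an algebraic extension of $H$, and we obtain a map $\Spa(L,\OO_L)\to X_{\{x\}}$. This map extends to $\Spabar L$ by properness, and the extension is an isomorphism by (c). This proves ii.

For iii., view $z$ as a point of the Berkovich affine space over $F$, with completed residue field $H_0$. Then $H$ is the completed perfection of $H_0$. Hence the $p$-power roots of elements of $L$ separable over $H_0$ are dense in $L$. Since $\OO$ is perfect, we may assume that the $a_k$ lie in a finite separable extension $H_1\subset L$ of $H_0$.

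By Krasner's lemma, $H_1=H_0(\alpha)$, where $\alpha$ is a root of a separable monic polynomial whose coefficients are rational functions regular at $z$. This polynomial defines a finite \'etale cover $W$ of a Zariski neighborhood of $z$ in $\mathbf A^d_F$. The root $\alpha$ is a section of $W$ over $X_{\{x\}}$, and by (d) it extends over a neighborhood of $x$. Now consider the functions $\sum_jr_j(t)\alpha^j$, with $r_j$ rational and regular at $z$. Each is defined near $x$, and their values are dense in $H_1$. Any finite number of them come from a single affine open subscheme of $W$, which has dimension $d$.
\end{proof}

Suppose that $X$ has charts, and let $\eps>0$. Let $\OO_{<\eps}\subset\OO$ be the subsheaf of functions whose absolute value is everywhere $<\eps$. By the lemma, the stalk of $\OO/\OO_{<\eps}$ at $x$ is $L_x/\{a:|a|<\eps\}$. An \emph{$\eps$-function} on a subset of $\M(X)$ is a section of the restriction of $\OO/\OO_{<\eps}$ to that subset.

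Like the sections of any sheaf, $\eps$-functions glue along finite closed covers. They also pull back along maps. If $Z$ is closed, every $h\in\OO(X_Z)$ defines an $\eps$-function on $Z$: a germ which is within $\eps$ of $h$ at one point stays so at nearby points of $Z$. Finally, let $\eps<1<\lambda$. Then the condition $|\chi|\leq\lambda$ makes sense for an $\eps$-function $\chi$. A product of $n$ such functions is a well-defined $\lambda^n\eps$-function, bounded by $\lambda^n$.

\begin{defn}
A compact diamond $X$ with charts \emph{has cutoffs} if the following holds. For all disjoint closed sets $Z_0,Z_1\subset\M(X)$ and all $0<\eps<1<\lambda$, there is an $\eps$-function $\chi$ on $\M(X)$ with $|\chi|\leq\lambda$, $\chi|_{Z_0}=0$ and $\chi|_{Z_1}=1$.
\end{defn}

\section{Covering and embedding theorems}

\subsection{The affinoid criterion}

In this section we show that approximate cutoffs are enough to make a diamond affinoid.

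\begin{prop}\label{tietze}
Let $X$ be a compact diamond with charts and cutoffs. Let $Z\subset\M(X)$ be closed, and let $h\in\OO(X_Z)$ satisfy $\|h\|<c$. Then $h$ extends to a function on $X$ of norm $\leq c$.
\end{prop}

\begin{proof}
We first prove a lifting statement. Let $g$ be an $\eps$-function on $\M(X)$ which agrees with $h$ on $Z$, and let $0<\eps'<\eps$. We claim that $g$ lifts to an $\eps'$-function $g'$ which agrees with $h$ on $Z$.

By Lemma \ref{local}, there is a finite open cover $U_1,\dots,U_n$ of $\M(X)$, and there are lifts $g_i\in\OO(U_i)$ of $g$, such that $|g_i-h|<\eps'/2$ on $U_i\cap Z$. Choose closed sets $K_i\subset\operatorname{int}V_i\subset V_i\subset U_i$ such that the $K_i$ cover $\M(X)$. By compactness, there are constants $0<\eps_1<\eps$ and $M>0$ with
\[
|g_i-g_j|\leq\eps_1\ \text{ on }V_i\cap V_j,\qquad |g_i|\leq M\ \text{ on }V_i.
\]
Choose $\lambda>1$ with $\lambda^n<\min(2,\eps/\eps_1)$, and then $0<\delta<1$ with $\lambda^n\delta M<\eps'$. Let $\chi_i$ be a $\delta$-function, bounded by $\lambda$, which is $1$ on $K_i$ and $0$ outside $\operatorname{int}V_i$. Put
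\[
\psi_i=\chi_i\prod_{j<i}(1-\chi_j),\qquad g'=\sum_i\psi_ig_i,
\]
where $\psi_ig_i$ is extended by zero outside $V_i$. By the choice of $\delta$, this is a well-defined $\eps'$-function.

To evaluate $g'$ at a point $x$, choose representatives in $L_x$ of the $\chi_i(x)$, using $1$ when $x\in K_i$ and $0$ when $x\notin\operatorname{int}V_i$. Then $\sum_j\psi_j(x)=1$ and $|\psi_j(x)|\leq\lambda^n$. If $x\in V_i$, we get
\[
\Bigl|\sum_j\psi_j(x)g_j(x)-g_i(x)\Bigr|\leq\lambda^n\eps_1<\eps,
\]
so $g'$ lifts $g$. If $x\in Z$, the same sum differs from $h(x)$ by at most $\lambda^n\eps'/2<\eps'$. This proves the claim.

Now start with $\eps_0=c$ and the $\eps_0$-function $0$. Applying the claim repeatedly gives compatible $\eps_k$-functions with $\eps_k\to0$, all agreeing with $h$ on $Z$. Let $S\to X$ be strictly totally disconnected. Since $\M(S)$ is profinite, the pullback of each of these lifts to an element of $\OO(S)$, and the lifts form a Cauchy sequence. Its limit is independent of the choice of lifts, so it is functorial in $S$. The limits therefore define a function on $X$. This function has norm $\leq c$ and equals $h$ at every point of $Z$.
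\end{proof}

\begin{thm}\label{criterion}
Let $X$ be a compact diamond with charts and cutoffs. Then $R=\OO(X)$ is a perfectoid $F$-algebra, and $X\cong\Spabar R$.
\end{thm}

\begin{proof}
Choose a surjection $S\to X$ from an affinoid perfectoid space. Then $R$ is a closed perfect subalgebra of $\OO(S)$, so it is perfectoid. There is a natural map $X\to\Spabar R$, to which we apply (c).

By Lemma \ref{local}, a $K$-point of $X$ consists of a point $x\in\M(X)$ and a continuous $F$-embedding $L_x\to K$. By Proposition \ref{tietze}, evaluation at $x$ identifies $L_x$ topologically with a quotient $R/\mathfrak m_x$, and the ideals $\mathfrak m_x$ are pairwise distinct. It thus suffices to show that every closed prime ideal $\mathfrak p\subset R$ is one of the $\mathfrak m_x$.

Let $I_x\subset R$ be the ideal of functions vanishing near $x$. Suppose that for every $x$ there is some $g_x\in I_x\smallsetminus\mathfrak p$. By compactness, a finite product of the $g_x$ is zero, which is impossible since $\mathfrak p$ is prime. So $I_x\subset\mathfrak p$ for some $x$.

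It remains to see that $I_x$ is dense in $\mathfrak m_x$. Let $g\in\mathfrak m_x$ and $\delta>0$. There is a closed neighborhood $Z$ of $x$ on which $g$ has norm $<\delta$. Extend $g|_Z$ to some $h\in R$ with $\|h\|\leq\delta$. Then $g-h\in I_x$, as required.
\end{proof}

\subsection{The reduction step}

We now deduce Theorems \ref{main} and \ref{soft} from the following statement about the projective line, which is proved in the next section.

\begin{prop}\label{fold}
Let $a<b$ be elements of $|F^\times|$, and let $0<\eps<1<\lambda$. There is a split cover $E\to\PP$ and an $\eps$-function $\chi$ on $\M(E)$ with $|\chi|\leq\lambda$, such that $\chi=1$ over $\{|t|<a\}$ and $\chi=0$ over $\{|t|>b\}$.
\end{prop}

\begin{proof}[Proof of Theorems \ref{main} and \ref{soft}]
Put $d=\dim Y$.

\textbf{Step One.} \emph{There is a split cover $Y'\to Y$ such that $Y'$ has charts of dimension $d$.}

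Let $\mathbf T$ be the compact subdiamond of $\mathbf G^d_{m,C}$ lying over the closed set $|t_1|=\dots=|t_d|=1$. Its inverse limit $\widetilde{\mathbf T}$ along the $p$-th power map is a closed subdiamond of $\D^d$, by tilting. The map $\widetilde{\mathbf T}\to\mathbf T$ is a $\Z_p^d$-torsor if $C$ has characteristic zero, and an isomorphism otherwise. In both cases it is a split cover.

Since $Y$ is proper, each $y\in\M(Y)$ has a closed neighborhood $V$ such that $Y_V$ lies in an open affinoid $U\subset Y$. Noether normalization gives a finite map from $U$ to a $d$-dimensional ball, which we take to be a small ball around the identity in $\mathbf T$. Finite maps are quasi-pro-\'etale \cite[Proposition 13.6]{Sch}. So $Y_V\to\mathbf T$ is a quasi-pro-\'etale map of compact diamonds, and hence is profinite. Therefore $Y_V\times_{\mathbf T}\widetilde{\mathbf T}$ is both a split cover of $Y_V$ and profinite over $\D^d$.

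Choose finitely many such $V$ whose interiors cover $\M(Y)$. Extend each of these split covers from $\operatorname{int}V$ to $Y$ by Proposition \ref{stable}. Their fiber product $Y'$ has the required properties.

\textbf{Step Two.} \emph{There is a split cover $X\to Y'$ such that $X$ has cutoffs.}

Fix a dense subfield $F_0\subset F$, countable if possible. Fix also finitely many charts $t:Y'_V\to\D^d$ whose interiors cover $\M(Y')$. Consider all choices of one of these charts, a polynomial $g\in F_0[t_1,\dots,t_d]$, elements $a<b$ of $|F^\times|$, and an integer $k\geq2$. For each choice, take the cover $E$ from Proposition \ref{fold} with $\eps=1/k$ and $\lambda=1+1/k$. Pull it back along $g\circ t:Y'_V\to\PP$, and extend it from $\operatorname{int}V$ to $Y'$. Let $X$ be the fiber product of all these split covers over $Y'$.

Let $x\in\M(X)$, and let $U$ be an open neighborhood of $x$. We will find a neighborhood $U_1$ of $x$ with the following property: for all $\eps<1<\lambda$, some $\eps$-function bounded by $\lambda$ is $1$ on $U_1$ and $0$ outside $U$. This suffices. Indeed, given $Z_0$ and $Z_1$, take $U$ to be the complement of $Z_0$, cover $Z_1$ by finitely many sets $U_1$, and use $1-\prod_i(1-\chi_i)$. The number of factors does not depend on $\eps$ or $\lambda$.

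After shrinking $U$, we may assume that it lies over the interior of a chart $V$. Let $\phi$ be the induced map from the preimage of $V$ in $\M(X)$ to $\M(\D^d)$, and put $z=\phi(x)$. The fiber $\phi^{-1}(z)$ is profinite, so it has an open and closed subset which contains $x$ and lies in $U$. Separate this subset from the rest of the fiber by disjoint open sets, the first contained in $U$. Since $\phi$ is closed, we obtain a closed neighborhood $B$ of $z$, and an open and closed subset $Q\subset\phi^{-1}(B)$, with $x\in Q\subset U$.

The topology of $\M(\D^d)$ is defined by the functions $|g|$ for $g\in F_0[t_1,\dots,t_d]$. So there are finitely many triples $(g_j,a_j,b_j)$ as above, indexed by a set $I\sqcup J$, such that
\begin{align*}
z\in B_1&:=\{|g_j|<a_j\text{ for }j\in I,\ \ |g_j|>b_j\text{ for }j\in J\},\\
\operatorname{int}B\supset B_2&:=\{|g_j|\leq b_j\text{ for }j\in I,\ \ |g_j|\geq a_j\text{ for }j\in J\}.
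\end{align*}
For each $k$, let $\chi_j$ be the $(1/k)$-function on $U$ pulled back from the corresponding cover $E$. The product
\[
\prod_{j\in I}\chi_j\prod_{j\in J}(1-\chi_j)
\]
is $1$ over $B_1$ and $0$ outside the preimage of $B_2$. In particular, it vanishes on the boundary of $Q$ in $\M(X)$. Restrict it to $Q$ and extend by zero. For $k$ large, this gives the required function, with $U_1=Q\cap\phi^{-1}(B_1)$.

\textbf{Step Three.} \emph{The space $X$ satisfies both theorems.}

By Theorem \ref{criterion}, $X$ is affinoid perfectoid. It has a unique untilt over $C$. The map $X\to Y$ is a split cover, so Proposition \ref{retract} gives Theorem \ref{main}.

If $Z\subset\M(X)$ is closed, then $X_Z$ inherits charts and cutoffs, so it is affinoid perfectoid as well. By Proposition \ref{tietze}, the map $\OO(X)^\circ\to\OO(X_Z)^\circ$ is almost surjective. This can be checked modulo a pseudouniformizer, so it also holds for the untilts. That is the assertion of Theorem \ref{soft}.
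\end{proof}

\subsection{Folding an annulus}

\begin{proof}[Proof of Proposition \ref{fold}]
After decreasing $\lambda$, we may assume that $\lambda\in|F^\times|$. Choose a power $q$ of $p$, then an integer $m\geq1$, and then an element $c\in F$, such that
\[
\lambda^{1-q}<\eps,\qquad\lambda^{q-1}(a/b)^m<\eps^q,\qquad|c|\,b^m=\lambda^{q-1}.
\]
Put $s=ct^m$. Let $\PP_-$, $A$ and $\PP_+$ be the closed subdiamonds of $\PP$ lying over $\{|t|\leq a\}$, $\{a\leq|t|\leq b\}$ and $\{|t|\geq a\}$, respectively. Note that $A\subset\PP_+$. For $j=0,1$, let $A_j\to A$ be defined by
\[
y^q-sy=j.
\]
Since $s$ is a unit on $A$, these maps are finite \'etale of degree $q$. We need three estimates.

\begin{enumerate}
\item We have $|y|\leq\lambda$ on $A_j$. Indeed, $|s|\leq\lambda^{q-1}$, so if $|y|>\lambda$ then $y^q$ strictly dominates the other terms of the equation.
\item Choose $a'\in(a,b)$ such that $|s|<\eps^q$ for $|t|\leq a'$. Then $|y-j|<\eps$ on the part of $A_j$ over $\{|t|\leq a'\}$. Indeed, $|y|\leq1$ there by the same argument, and $(y-j)^q=sy$.
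\item Over $\{|t|=b\}$, there is a function $u$ with $u^q-su=1$ and $\|u\|<\eps$. Indeed, $|s^{-1}|=\lambda^{1-q}<\eps$ there, so $u\mapsto s^{-1}(u^q-1)$ is a contraction of the unit ball. Take its fixed point.
\end{enumerate}

The polynomial $y^q-sy$ is additive, so $y\mapsto y+u$ is an isomorphism from $A_0$ to $A_1$ over $\{|t|=b\}$. Glue $A_0$ to $A_1$ along this isomorphism. Then, over $\{|t|=a\}$, attach $A_1$ to $\PP_-$ and $A_0$ to $\PP_+$ by the projections. We do not glue $\PP_-$ to $\PP_+$. By Lemma \ref{glue}, the resulting space
\[
E=\PP_-\ \underset{|t|=a}{\cup}\ A_1\ \underset{|t|=b}{\cup}\ A_0\ \underset{|t|=a}{\cup}\ \PP_+
\]
comes with a profinite map $\pi:E\to\PP$.

A section of $\pi_*\Lambda$ is a quadruple $\varphi=(\varphi_-,\varphi_1,\varphi_0,\varphi_+)$ of locally constant functions on the four pieces, compatible with the gluing. Let $\sigma_j$ denote summation over the fibers of $A_j\to A$, and define
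\[
\operatorname{tr}(\varphi)=
\begin{cases}
\varphi_- & \text{over }\{|t|\leq a\},\\
\varphi_++q^{-1}\bigl(\sigma_1(\varphi_1)-\sigma_0(\varphi_0)\bigr) & \text{over }\{a\leq|t|\leq b\},\\
\varphi_+ & \text{over }\{|t|\geq b\}.
\end{cases}
\]
Over $\{|t|=a\}$, we have $\sigma_1(\varphi_1)=q\varphi_-$ and $\sigma_0(\varphi_0)=q\varphi_+$. Over $\{|t|=b\}$, we have $\sigma_1(\varphi_1)=\sigma_0(\varphi_0)$. So the three formulas agree on the overlaps, and they glue by (b). Clearly $\operatorname{tr}(1)=1$. Thus $E$ is a split cover.

Finally, cover $E$ by the images of the following four closed sets, each equipped with a function:
\begin{align*}
\PP_-\cup A_1|_{|t|\leq a'}&\ \text{ with the function }1, & A_1|_{|t|\geq a'}&\ \text{ with the function }y,\\
\PP_+\cup A_0|_{|t|\leq a'}&\ \text{ with the function }0, & A_0|_{|t|\geq a'}&\ \text{ with the function }y.
\end{align*}
The two sets on the right embed in $E$, and the two on the left have disjoint images. By the second and third estimates, the functions differ by less than $\eps$ on all overlaps. So they glue to an $\eps$-function $\chi$, and $|\chi|\leq\lambda$ by the first estimate. Only $\PP_-$ lies over $\{|t|<a\}$, and only $\PP_+$ lies over $\{|t|>b\}$, so $\chi$ has the required values.
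\end{proof}

\subsection{Perfectoid balls}

It remains to prove Theorem \ref{embed} and its corollary. Assume that $C$ has a countable dense subfield. Then so does $F$, and the fiber product in Step Two is countable. Let $X=\Spabar R$ be the space constructed there.

\begin{lem}\label{sep}
The Banach algebra $R$ has a countable dense subset. The space $\M(X)$ is metrizable, of covering dimension $\leq d$.
\end{lem}

\begin{proof}
Consider the class of compact diamonds which admit a surjection from some $\Spabar A$, where $A$ has a countable dense subset. This class is stable under finite disjoint unions, quotients and countable products over $F$.

It is also stable under passing to closed subdiamonds. Indeed, a closed subset of $\M(\Spabar A)$ is a countable intersection of finite unions of rational subsets. It is therefore covered by a countable fiber product of finite disjoint unions of compactified rational subsets.

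Since our diamonds are separated, the class is consequently stable under countable fiber products. It contains $\PP$, the covers $A_j$, and the tori $\widetilde{\mathbf T}$ and $\mathbf T$ of any dimension. It contains $Y$, which is a finite union of closed subdiamonds of such tori. Following the construction, we see that it contains $X$. Thus $R$ is a subspace of some $A$ as above, and $\M(X)$ is metrizable.

The polydisc $\M(\D^d)$ has dimension $\leq d$ \cite[Theorem 3.2.6]{Ber}. A map of compact metric spaces with zero-dimensional fibers cannot lower dimension \cite[Theorem 1.12.4]{Eng}. So each chart has dimension $\leq d$ by Lemma \ref{local}, and finitely many closed charts cover $\M(X)$.
\end{proof}

Put $e=d^2+2d$, so that $N=2e+1$.

\begin{lem}\label{algebraic}
For every $n$, the tuples $f\in R^n$ such that $\dim F[f]\leq e$ are dense in $R^n$.
\end{lem}

\begin{proof}
Let $f\in R^n$ and $\delta>0$. By Lemma \ref{local}, there is a finite open cover $\{U_i\}$ of $\M(X)$, and there are tuples $g_i\in\OO(U_i)^n$ within $\delta$ of $f$, such that $g_i$ takes values in a closed subvariety $Z_i\subset\mathbf A^n_F$ of dimension $\leq d$. By Lemma \ref{sep}, we may assume that no point lies in more than $d+1$ of the $U_i$.

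Proposition \ref{tietze} provides exact cutoff functions of norm arbitrarily close to $1$. Multiplying them as in its proof, we get $\psi_i\in R$ with support in $U_i$, with $\|\psi_i\|\leq2$ and $\sum_i\psi_i=1$. Then $f'=\sum_i\psi_ig_i$ is within $2\delta$ of $f$. Each value of $f'$ is an affine combination of at most $d+1$ points of $\bigcup_iZ_i$. So $f'$ takes values in a fixed closed subvariety of dimension $\leq(d+1)d+d=e$. The equations of this subvariety vanish on $f'$ pointwise, and hence in $R$.
\end{proof}

Let $T=F\langle u_1^{1/p^\infty},\dots,u_N^{1/p^\infty}\rangle$. A tuple $f\in(R^{\circ\circ})^N$ defines a map $T\to R$, $P\mapsto P(f)$. To make this map surjective, we must approximate elements of $R$ by values $P(f)$ with $\|P\|$ bounded.

\begin{lem}\label{project}
Let $f\in(R^{\circ\circ})^N$, $r\in R^{\circ\circ}$ and $0<\delta<1$. There exist $f'\in(R^{\circ\circ})^N$ and $P\in T$ such that
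\[
\|f'-f\|<\delta,\qquad\|P\|\leq2,\qquad\|P(f')-r\|<\delta.
\]
\end{lem}

\begin{proof}
By Lemma \ref{algebraic}, we may assume that $\dim F[f,r]\leq e$. Choose a power $q$ of $p$ such that $w=r^q$ has norm $<\delta$. Let $Z=\operatorname{Spec}F[f,w]$, a reduced closed subscheme of $\mathbf A^{N+1}_F$ with coordinates $(u,v)$. Its closure $\mathcal Z$ in $\PP^{N+1}_{\OO_F}$ is flat over $\OO_F$, so the special fiber of $\mathcal Z$ has dimension $\leq e$. The directions of the secant lines of $Z$ lie in a subvariety of the hyperplane at infinity of dimension $\leq2e<N$. We can therefore choose $c\in\OO_F^N$ such that the point at infinity $(-c:1)$ is not a secant direction, and such that its reduction does not lie on $\mathcal Z$.

Consider the projection $\pi(u,v)=u+cv$. Some homogeneous equation of $\mathcal Z$ takes a unit value at the point $(-c:1)$. Rewriting it in terms of $\pi$ and $v$, we see that $v|_Z$ satisfies a monic equation over $\OO_F[\pi]$. In particular, $\pi|_Z$ is finite. It is also injective on geometric points, so it is a universal homeomorphism onto a reduced closed subscheme $Z'\subset\mathbf A^N_F$. Hence
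\[
v^{q'}=Q(\pi)\quad\text{on }Z
\]
for some polynomial $Q$ and some power $q'$ of $p$.

By the monic equation, $|Q|\leq1$ on the intersection of $Z'$ with the unit ball. So $Q$ is power-bounded in the affinoid algebra $F\langle u\rangle/I(Z')$ \cite[Proposition 6.2.3/1]{BGR}. Its powers $Q^{p^k}$ therefore have lifts $Q_k\in F\langle u\rangle$ of bounded norm. For $k$ large, the element $P=Q_k^{1/(p^kqq')}$ of $T$ has norm $\leq2$.

Put $f'=f+cw$. This tuple is within $\delta$ of $f$ and satisfies the equations of $Z'$. Thus $Q_k(f')=w^{q'p^k}$, and so $P(f')=r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{embed}]
Fix a pseudouniformizer $\varpi\in F$. For $r\in R^{\circ\circ}$, let $G_r$ be the set of $f\in(R^{\circ\circ})^N$ such that $\|P(f)-r\|<|\varpi|$ for some $P\in T$ with $\|P\|\leq2$. This set is open, because $P(f)$ is continuous in $f$. It is dense by Lemma \ref{project}. The metric space $(R^{\circ\circ})^N$ is complete. So by Baire's theorem and Lemma \ref{sep}, some $f$ lies in $G_r$ for all $r$ in a dense subset of $R^{\circ\circ}$.

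For this $f$, every $r\in R^{\circ\circ}$ can be written as $P_0(f)+\varpi r_1$, with $\|P_0\|\leq2$ and $r_1\in R^{\circ\circ}$. Iterating gives $r=\bigl(\sum_i\varpi^iP_i\bigr)(f)$. Hence $T\to R$ is surjective. It carries $T^\circ$ into $\OO_F+R^{\circ\circ}$, so the Zariski-closed subspace it defines is $\Spabar R=X$. Finally, surjections of perfectoid algebras remain surjective after untilting; see \cite[\S II.2]{Tor}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{failure}]
Choose a complete algebraically closed nonarchimedean subfield $C_0\subset C$ with a countable dense subfield. Let $Y$ be a product of $d$ elliptic curves over $C_0$, and let $X_0\to Y$ be the split cover constructed above. By Theorem \ref{embed}, the base change $X$ of $X_0$ to $C$ is Zariski-closed in a perfectoid ball. It is also a split cover of $Y_C$. So $X$ has dimension $d$, and $H^i_{\et}(X,\Z/n\Z)$ has a direct summand which is free of rank $\binom{2d}{i}$. The last assertion follows from the case $i=2d$, together with Theorem \ref{known} and (d).
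\end{proof}

\end{document}
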